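\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,left=22mm,right=22mm,top=35mm,bottom=37mm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{{\R^d}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\Lip}{\mathrm{lip}}
\newcommand{\pairing}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{A midpoint proof of the sharp Rio inequality in $\PP_2(\R^d)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bo{\l}botowski and Bouchitt\'e proved that the Zolotarev and Wasserstein
distances satisfy $\frac14W_2^2\le Z_2$ in every dimension, that the constant is
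optimal, and that the inequality is strict for distinct measures. Their proof
rests on a duality theory for the Hessian. We obtain the full statement from one
explicit test function, built from a Brenier potential, by applying Taylor's
formula at the midpoints of the transport segments. The same computation
quantifies the strictness. We also give a direct proof of their sharp upper
bound for $Z_2$.
\end{abstract}

\maketitle

\noindent\textbf{Keywords:} Rio inequality, Zolotarev distance, Wasserstein
distance, Brenier potential, Moreau envelope.

\noindent\textbf{2020 Mathematics Subject Classification:} 60E15, 49Q22, 26B25.

\section{Introduction}

Two probability measures can be compared either by coupling them or by
integrating test functions against their difference. For
$\mu,\nu\in\PP_2(\Rd)$, the first approach leads to the quadratic Wasserstein
distance,
\[
 W_2(\mu,\nu)=\left(\inf\left\{\iint|x-y|^2\,\gamma(dxdy)\ :\
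 \gamma\in\Gamma(\mu,\nu)\right\}\right)^{\frac12},
\]
and the second to the ideal metric of order two of V.M.~Zolotarev
\cite{zolotarev},
\[
 Z_2(\mu,\nu)=\sup\left\{\int u\,d(\nu-\mu)\ :\ u\in C^1(\Rd),\ \
 \Lip(\nabla u)\le1\right\}.
\]
The latter is finite exactly when the barycentres agree. Once the barycentre is
fixed, the two distances define the same topology \cite{belili}.

On the real line, a quantitative comparison is due to E.~Rio
\cite{rio1998,rio2009}, who applied it to the Central Limit Theorem. It reads,
\begin{equation}\label{rio}
 \frac14\,W_2^2(\mu,\nu)\le Z_2(\mu,\nu).
\end{equation}
K.~Bo{\l}botowski and G.~Bouchitt\'e \cite[Theorem 3.1]{BBsharp} established
\eqref{rio} in every dimension. They also showed that $\frac14$ is the best
constant and that equality forces $\mu=\nu$. Their theorem has since been applied
to multiple stochastic integrals in \cite{BTZ}.

To our knowledge, the proof in \cite{BBsharp} is the only one available for
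$d\ge2$. It starts from the main theorem of \cite{BBdual} (see also
\cite{bimart}), which expresses $Z_2$ as an attained minimum over three-marginal
plans with two martingale constraints. Such plans bound $Z_2$ from above, so it
is the difficult half of this duality that \eqref{rio} requires. That half goes
through an optimization problem under convex order constraints, its dual, a
regularity result for convex envelopes of semi-concave functions, Strassen's
theorem, and a gluing argument.

In this note we bound $Z_2$ from below by writing down a test function. An
optimal plan for $W_2$ is carried by the subdifferential of a convex function.
From that function, a one-line formula produces $u$ with $\Lip(\nabla u)\le1$
such that, for every transported pair $(x,y)$,
\[
 \nabla u(m)=w,\qquad\text{where}\quad m=\frac{x+y}2,\quad w=\frac{y-x}2 .
\]
Since $y=m+w$ and $x=m-w$, Taylor's formula at $m$ gives,
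\[
 u(y)\ge u(m)+\frac12|w|^2,\qquad u(x)\le u(m)-\frac12|w|^2 .
\]
Hence $u(y)-u(x)\ge\frac14|x-y|^2$, and \eqref{rio} follows by integration. The
equality case needs no further tool. Evaluating the same expansion at $tx$ and
$ty$ yields, for $\mu\ne\nu$ with a common barycentre, the stronger inequality,
\begin{equation}\label{refined}
 \frac1{Z_2(\mu,\nu)}+\frac2{\var(\mu)+\var(\nu)}\ \le\ \frac4{W_2^2(\mu,\nu)} .
\end{equation}

The construction of $u$ is classical. Up to scaling and a quadratic term, $u$ is
a Moreau envelope \cite{moreau}, and the passage from $(x,y)$ to $(m,w)$ is
Minty's parametrization of a monotone graph \cite{minty}. What we believe to be
new is the use of this function in the Zolotarev problem, together with
\eqref{refined}.

\medskip
Section~\ref{prelim} recalls the one fact from optimal transport that we need and
constructs the test function. Section~\ref{lower} proves the main theorem of
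\cite{BBsharp} (see Theorem~\ref{main}). For completeness, Section~\ref{upper}
shows that the other theorem of that paper, the sharp upper bound, does not need
the Hessian duality either (see Theorem~\ref{thm_upper}).

\subsection*{Notations}
\begin{itemize}
\item $\PP_2(\Rd)$ is the set of Borel probabilities on $\Rd$ with finite second
moment. We write $[\mu]$ for the barycentre,
$\var(\mu)=\int|x-[\mu]|^2\mu(dx)$, and $\sigma_\mu=\sqrt{\var(\mu)}$.
\item $\Gamma(\mu,\nu)$ is the set of probabilities on $\Rd\times\Rd$ with
marginals $\mu$ and $\nu$.
\item A function $u\in C^1(\Rd)$ is \emph{admissible} if $\Lip(\nabla u)\le1$,
where $\Lip$ is the Euclidean Lipschitz constant.
\item For a convex function $\varphi:\Rd\to\R\cup\{+\infty\}$ that is proper
(not identically $+\infty$), $y\in\partial\varphi(x)$ means that
$\varphi(x')\ge\varphi(x)+\pairing{y,x'-x}$ for all $x'\in\Rd$.
\end{itemize}

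\section{Preliminary results}\label{prelim}

\subsection{Classical facts}
Integrating the gradient along a segment, we see that every admissible $u$ obeys
Taylor's inequality,
\begin{equation}\label{taylor}
 \big|u(z)-u(m)-\pairing{\nabla u(m),z-m}\big|\le\frac12|z-m|^2
 \qquad\forall\,z,m\in\Rd .
\end{equation}
In particular, $u$ is integrable against every element of $\PP_2(\Rd)$. Adding
two subgradient inequalities, we see that subdifferentials are monotone,
\begin{equation}\label{monotone}
 y\in\partial\varphi(x),\quad y'\in\partial\varphi(x')
 \qquad\Rightarrow\qquad \pairing{y-y',x-x'}\ge0 .
\end{equation}
Beyond elementary convex analysis, we use only the following textbook result. It
goes back to Knott and Smith \cite{knott} and to Brenier \cite{brenier}, and it
requires no regularity of the measures; see
\cite[Proposition 2.1 and Theorem 2.12(i)]{villani}.

\begin{theorem}\label{KS}
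For $\mu,\nu\in\PP_2(\Rd)$, there exist a plan $\gamma\in\Gamma(\mu,\nu)$ that is
optimal for $W_2(\mu,\nu)$ and a proper lower semi-continuous convex function
$\varphi$ such that $y\in\partial\varphi(x)$ for $\gamma$-a.e.\ $(x,y)$.
\end{theorem}

\subsection{The test function}
The next lemma is the construction of Minty and Moreau \cite{minty,moreau} in the
normalization that suits us. We include its proof.

\begin{lemma}\label{midpoint}
Let $\varphi$ be a proper lower semi-continuous convex function on $\Rd$. Then,
\begin{equation}\label{def_u}
 u(z):=\frac12|z|^2+\min_{x\in\Rd}
 \left\{\frac12\varphi(x)+\frac14|x|^2-\pairing{x,z}\right\}
\end{equation}
is admissible, and it satisfies,
\begin{equation}\label{grad}
 \nabla u\Big(\frac{x+y}2\Big)=\frac{y-x}2
 \qquad\text{whenever }\ y\in\partial\varphi(x).
\end{equation}
\end{lemma}

\begin{proof}
The function in braces is proper, lower semi-continuous and strongly convex. It
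therefore has a unique minimizer $p(z)$, characterized by the first-order
condition\footnote{Minimality of $x$ means that
$\varphi(x')\ge\varphi(x)+\pairing{2z-x,x'-x}-\frac12|x'-x|^2$ for all $x'$. The
last term can be dropped: replace $x'$ by $x+s(x'-x)$, use convexity, divide by
$s$, and let $s\searrow0$.},
\begin{equation}\label{foc}
 x=p(z)\qquad\Leftrightarrow\qquad 2z-x\in\partial\varphi(x).
\end{equation}
Put $v(z):=z-p(z)$, so that $z+v(z)\in\partial\varphi\big(z-v(z)\big)$. For two
such pairs, \eqref{monotone} reads,
\[
 |z-z'|^2-|v(z)-v(z')|^2\ge0 .
\]
Thus $v$ is $1$-Lipschitz. Using $p(z)$ as a competitor for $u(z+h)$, and
$p(z+h)$ as a competitor for $u(z)$, we get,
\[
 \pairing{v(z+h),h}-\frac12|h|^2\ \le\ u(z+h)-u(z)\ \le\
 \pairing{v(z),h}+\frac12|h|^2 .
\]
Hence $u$ is differentiable with $\nabla u=v$, and so it is admissible. Finally,
if $y\in\partial\varphi(x)$ and $z=\frac{x+y}2$, then $p(z)=x$ by \eqref{foc},
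which gives $v(z)=\frac{y-x}2$.
\end{proof}

\begin{remark}
One can also write $u(z)=\min_x\{f(x)+\frac12|z-x|^2\}$ with
$f=\frac12\varphi-\frac14|\cdot|^2$. For $\varphi$ as in Theorem~\ref{KS}, this
is the Hopf--Lax evolution of a Kantorovich potential, stopped halfway between
$\mu$ and $\nu$. Its $C^{1,1}$ regularity is the phenomenon behind the
Lasry--Lions regularization \cite{lasry} and Ilmanen's insertion lemma, see
\cite{bernard}. A related smoothing effect is one of the steps in \cite{BBdual}.
\end{remark}

\section{The lower bound inequality}\label{lower}

We can now prove the main theorem of \cite{BBsharp}.

\begin{theorem}[Bo{\l}botowski--Bouchitt\'e]\label{main}
For every $d\ge1$ and all $\mu,\nu\in\PP_2(\Rd)$, we have,
\[
 \frac14\,W_2^2(\mu,\nu)\le Z_2(\mu,\nu),
\]
with equality if and only if $\mu=\nu$. In no dimension can $\frac14$ be replaced
by a larger constant.
\end{theorem}

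\begin{proof}
Write $W=W_2(\mu,\nu)$, $Z=Z_2(\mu,\nu)$ and $V=\frac12\int|x|^2\,d(\mu+\nu)$.
Both sides vanish if $\mu=\nu$, and the inequality is strict if $Z=+\infty$. We
may thus assume that $\mu\ne\nu$ and $Z<+\infty$. Then $W>0$ and $V>0$.

Take $\gamma,\varphi$ from Theorem~\ref{KS}, and define $u$ by \eqref{def_u}.
Given $y\in\partial\varphi(x)$, set $m=\frac{x+y}2$ and $w=\frac{y-x}2$, so that
$\nabla u(m)=w$ by \eqref{grad}. For $t>0$, we apply \eqref{taylor} with $z=ty$
and with $z=tx$, for which $z-m=(t-1)m\pm tw$. This yields,
\begin{align*}
 u(ty)-u(tx)&\ \ge\ \pairing{w,ty-tx}-\frac12|ty-m|^2-\frac12|tx-m|^2\\
 &\ =\ 2t\,|w|^2-t^2|w|^2-(1-t)^2|m|^2\\
 &\ =\ \frac14|x-y|^2-(1-t)^2\,\frac{|x|^2+|y|^2}2 .
\end{align*}
The function $z\mapsto t^{-2}u(tz)$ is admissible, so the integral of the left
hand side against $\gamma$ is at most $t^2Z$. Therefore,
\begin{equation}\label{key}
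 \frac14W^2\ \le\ t^2Z+(1-t)^2\,V\qquad\forall\,t>0 .
\end{equation}
The choice $t=1$ gives $\frac14W^2\le Z$, and in particular $Z>0$. The choice
$t=\frac V{V+Z}$ then gives the strict inequality,
\begin{equation}\label{strict}
 \frac14W^2\ \le\ \frac{VZ}{V+Z}\ <\ Z .
\end{equation}
Example~\ref{sharp} below shows that the constant cannot be increased.
\end{proof}

\begin{example}\label{sharp}
We use the measures of \cite[Example 3.2]{BBsharp}, but estimate $Z_2$ directly
from its definition. For $0<a<b$, let,
\[
 \mu=\frac{b\,\delta_{-a}+a\,\delta_b}{a+b},\qquad
 \nu=\frac{a\,\delta_{-b}+b\,\delta_a}{a+b}.
\]
Every admissible $u$ on $\R$ satisfies,
\[
 \int u\,d(\nu-\mu)=\frac{ab}{a+b}\int_{-1}^1\big(u'(as)-u'(bs)\big)\,ds
 \ \le\ \frac{ab\,(b-a)}{a+b}.
\]
A plan in $\Gamma(\mu,\nu)$ is determined by the mass $r\in[0,\frac a{a+b}]$ that
it gives to $(b,-b)$. It gives $\frac a{a+b}-r$ to each of $(-a,-b)$ and $(b,a)$,
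and $\frac{b-a}{a+b}+r$ to $(-a,a)$. Its quadratic cost is $2a(b-a)+2r(a+b)^2$.
Hence $W_2^2(\mu,\nu)=2a(b-a)$, and,
\[
 \frac{Z_2(\mu,\nu)}{W_2^2(\mu,\nu)}\ \le\ \frac b{2(a+b)}\ \longrightarrow\
 \frac14\qquad\text{as }\ b\searrow a .
\]
In $\Rd$, we place the measures on a coordinate axis. The plans are unchanged,
and admissible functions restrict to admissible functions on that axis, so the
same bound holds.
\end{example}

\begin{remark}
If $\mu\ne\nu$ and $[\mu]=[\nu]$, we may move the common barycentre to the origin
without changing either distance. Then $V=\frac12\big(\var(\mu)+\var(\nu)\big)$,
and the first inequality in \eqref{strict} becomes \eqref{refined}. Every pair in
Example~\ref{sharp} turns \eqref{refined} into an equality. Indeed, there $V=ab$,
and,
\[
 \frac1Z+\frac1V\ \ge\ \frac{a+b}{ab\,(b-a)}+\frac1{ab}\ =\ \frac2{a(b-a)}
 \ =\ \frac4{W^2}.
\]
\end{remark}

\section{The upper bound inequality}\label{upper}

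In \cite[Theorem 4.1]{BBsharp}, the reverse estimate is deduced from an identity
for optimal Zolotarev potentials, which again comes from \cite{BBdual}. It is
enough to integrate the gradient of an arbitrary admissible function along the
transport segments.

\begin{theorem}[Bo{\l}botowski--Bouchitt\'e]\label{thm_upper}
If $\mu,\nu\in\PP_2(\Rd)$ and $[\mu]=[\nu]$, then,
\begin{equation}\label{upper_bound}
 Z_2(\mu,\nu)\le\frac12(\sigma_\mu+\sigma_\nu)\,W_2(\mu,\nu).
\end{equation}
Equality holds exactly when one measure is the image of the other under a
dilation of ratio $\lambda\ge0$ about the common barycentre. For $a,b\ge0$ not
both zero, the supremum of $Z_2/W_2$ over distinct centred $\mu,\nu$ with
$\sigma_\mu\le a$ and $\sigma_\nu\le b$ equals $\frac12(a+b)$.
\end{theorem}

\begin{proof}
After a translation, we have $[\mu]=[\nu]=0$. Let $\gamma$ be optimal for
$W_2(\mu,\nu)$, and let $\|\cdot\|$ be the norm of
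$L^2_\gamma(\Rd\times\Rd;\Rd)$. Thus $\|x\|=\sigma_\mu$, $\|y\|=\sigma_\nu$ and
$\|y-x\|=W_2(\mu,\nu)$.

\medskip\noindent\textbf{Step 1} [\emph{the inequality}].
Let $u$ be admissible. Subtracting a linear function does not change
$\int u\,d(\nu-\mu)$, so we may assume that $\nabla u(0)=0$, whence
$|\nabla u(z)|\le|z|$. We have,
\[
 \int u\,d(\nu-\mu)=\int_0^1\!\iint
 \pairing{\nabla u\big((1-s)x+sy\big),\,y-x}\gamma(dxdy)\,ds .
\]
The Cauchy--Schwarz inequality, followed by the triangle inequality, gives,
\begin{equation}\label{chain}
 Z_2(\mu,\nu)\ \le\ W_2(\mu,\nu)\int_0^1\|(1-s)x+sy\|\,ds\ \le\
 \frac12(\sigma_\mu+\sigma_\nu)\,W_2(\mu,\nu).
\end{equation}

\medskip\noindent\textbf{Step 2} [\emph{equality and optimality}].
Suppose that \eqref{upper_bound} is an equality. If $\mu=\nu$, we take
$\lambda=1$. Otherwise $W_2(\mu,\nu)>0$, and \eqref{chain} forces
$\|(1-s)x+sy\|=(1-s)\|x\|+s\|y\|$ for some $s\in(0,1)$. In the Hilbert space
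$L^2_\gamma$, this means that one of $x,y$ is a non-negative constant multiple of
the other. So one measure is a dilate of the other.

Conversely, suppose that one measure is a dilate of the other. Transporting by
the dilation gives $W_2(\mu,\nu)\le|\sigma_\nu-\sigma_\mu|$. Testing with
$u=\pm\frac12|\cdot|^2$, we then find,
\[
 Z_2(\mu,\nu)\ \ge\ \frac12|\sigma_\nu^2-\sigma_\mu^2|\ \ge\
 \frac12(\sigma_\mu+\sigma_\nu)\,W_2(\mu,\nu).
\]
For the last assertion, take two dilates of a fixed centred probability of unit
variance, with distinct standard deviations $a'\le a$ and $b'\le b$. Their ratio
$Z_2/W_2$ equals $\frac12(a'+b')$, and we let $(a',b')\to(a,b)$.
\end{proof}

\end{document}
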